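\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pE}{\widetilde{\mathbf{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\vec{1}}
\newcommand{\hX}{\hat{X}}
\newcommand{\vamp}{v_{\mathrm{AMP}}}
\newcommand{\vsdp}{v_{\mathrm{LStH}}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Crob}{\mathcal{C}_{\mathrm{robust}}}
\newcommand{\Cloc}{\mathcal{C}_{\mathrm{LStH}}}
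\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\pn}[1]{\lVert #1\rVert_{\sim}}

\title{A short proof that semidefinite programs simulate\\
approximate message passing robustly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivkov and Schramm proved that the \emph{local statistics hierarchy} of
semidefinite programs simulates approximate message passing (AMP) with
polynomial denoisers, even if an adversary rewrites an $\eps n\times\eps n$
principal minor of the input.
We give a short proof of their theorem.
It uses a subset of their constraints, omitting both the operator norm
constraint and the entrywise bounds, and it comes down to one induction and one
count of a mean and a variance.
The proof also improves the error from $\sqrt{\eps}\cdot\polylog n$ to
$O(\sqrt{\eps})$ with the same degree bound, so the hierarchy tolerates a
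corrupted minor of constant measure.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Approximate message passing (AMP) algorithms \cite{Bol14,DMM09,BM11} alternate
between multiplying by a random matrix $X$ and applying a coordinate-wise
function, called a denoiser.
For example, to maximize $v^\top Xv$ over non-negative unit vectors, one
repeatedly multiplies by $X$, subtracts a correction term, and sets the negative
coordinates to zero \cite{MR15}.
Under a standard conjecture, other denoisers find near-ground states of the
Sherrington--Kirkpatrick model \cite{Mon21}, a problem on which the natural
sum-of-squares relaxations have an integrality gap \cite{GJJPR20}.
But AMP is fragile: a change to a small principal minor of $X$ can dominate its
iterates.

Ivkov and Schramm \cite{IS24} showed that a suitable semidefinite program (SDP)
matches AMP and also withstands such changes.
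They start from the local statistics hierarchy of Banks, Mohanty, and Raghavendra
\cite{BMR21}, and introduce a matrix of variables $\hX$ which stands for the
clean input.
They then impose two kinds of constraints that are not local statistics: a bound
on the operator norm of $\hX$, and a bound on every coordinate of every
low-degree tree polynomial in $\hX$.
Showing that the second kind is satisfiable is the most technical part of their
proof, and it costs a polylogarithmic factor in the error.
This leads to the question:
\begin{center}
\emph{Are the local statistics of $\hX$ enough for robustness?}
\end{center}
We show that they are, and that the proof is much shorter without the additional
constraints.

\subsection{Our results}

We first recall the setting of \cite{IS24}.
The feasible set of the underlying optimization problem plays no role in the
theorem, so we specify only the matrix.

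\begin{definition}[Random input]\label{def:input}
The matrix $X\in\R^{n\times n}$ is symmetric.
Its entries $(X_{ij})_{i\le j}$ are i.i.d.\ with mean $0$ and variance $1/n$, and
$\E|X_{ij}|^\ell\le (K\sqrt{\ell/n})^{\ell}$ for every integer $\ell\ge1$, where
$K$ is a constant.
\end{definition}

\begin{definition}[AMP algorithm]\label{def:amp}
Fix $k,t\ge1$ and polynomials $f^s:\R^{s+1}\to\R$ of degree at most $k$, for
$0\le s<t$, which do not depend on $n$ and act on vectors coordinate-wise.
The iterates are $x^0=\one$ and
\[
x^{s+1}=Xf^s(x^s,\dots,x^0)-\sum_{j=1}^{s}b_{s,j}\,f^{j-1}(x^{j-1},\dots,x^0),
\qquad
b_{s,j}=\frac1n\sum_{i=1}^n\partial_jf^s(x^s_i,\dots,x^0_i),
\]
where $\partial_j$ is the derivative in the argument $x^j$.
The sum over $j$ is the \emph{Onsager correction}.
The output is $\vamp(X)=x^t/\sigma$, where $\sigma^2=\frac1n\sum_i\E(x^t_i)^2$.
\end{definition}

As in \cite{IS24}, the normalization is understood to have $\sigma=\Omega(1)$.
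This excludes only the case in which $x^t$ is identically zero
(Remark~\ref{rem:norm}).

\begin{definition}[Local statistics hierarchy]\label{def:lsth}
On input $X$, the \emph{degree-$(d,2)$ local statistics hierarchy} (LStH) looks
for a degree-$2$ pseudoexpectation $\pE$ in variables $v\in\R^n$ such that
$\pE\,q(X,v)$ is close to $\E\,q(X',\vamp(X'))$, for $X'$ a fresh sample.
Here $q$ ranges over polynomials of degree at most $d$ in the matrix and $2$ in
the vector which are invariant under relabeling $[n]$.
In the \emph{robust degree-$(d,d)$} version, $\pE$ has degree $d$, and the matrix
is itself a variable, required to agree with the input outside $\eps n$ rows.
Section~\ref{sec:alg} gives the exact programs.
\end{definition}

\begin{definition}[Principal minor corruption]
A symmetric matrix $Y$ is an \emph{$\eps$-principal minor corruption} of $X$ if
$Y-X$ is supported on $S\times S$ for some $S\subseteq[n]$ with $|S|\le\eps n$.
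\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
Let $X$ and $\vamp=\vamp(X)$ be as above, let $d=8(2k)^{2t}$, and let
$\eta=\omega(1/\sqrt n)$.
With probability $1-o(1)$ over $X$, the following holds for every $\eps\in[0,1]$
and every $\eps$-principal minor corruption $Y$ of $X$.
The robust degree-$(d,d)$ LStH on input $Y$ can be solved and rounded in time
$n^{O(d)}$, giving a vector $\vsdp$ with
\[
\ip{\vsdp,\vamp}^2\ \ge\ \bigl(1-O(\sqrt\eps)-\eta\bigr)\,\|\vsdp\|^2\,\|\vamp\|^2 .
\]
The degree-$(d,2)$ LStH on input $X$ achieves the same bound with $\eps=0$.
\end{theorem}

This contains the main theorem of \cite{IS24} (Theorems 1.5 and 4.1 there), which
has $\sqrt\eps\cdot O(\log n)^{(2k)^t}$ in place of $O(\sqrt\eps)$.
For polynomial denoisers, it also answers their question of whether the hierarchy
can tolerate a constant $\eps$.
As in their result, the SDP is given only low-degree moments of the pair
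$(X,\vamp(X))$, and never sees the denoisers.

\subsection{Relationship to prior work}

\paragraph{The original proof.}
We keep the plan of \cite{IS24}: expand AMP in tree-shaped polynomials $T$, and
show by induction that $T(\hX)$ is close to $T(X)$.
The program is theirs with constraints removed, and we keep their terminology.
Their induction needs a bound on $\|T(X)\|_\infty$, which they derive from the
tail inequality of \cite{GSS21} by estimating the expected derivative tensors of
$T$ of all orders.
It also needs a certificate for $\|\hX\|_{\op}$, and it is followed by a second
induction for the Onsager correction.
None of these steps appears here.
The only tail bounds we use are Chebyshev's inequality and the textbook bound on
$\|X\|_{\op}$.

\paragraph{Robust AMP without the hierarchy.}
Ivkov and Schramm later gave a much faster algorithm, with a simpler analysis and
the better squared error $\eps\cdot\polylog(1/\eps)$ \cite{IS25}.
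It deletes rows and columns until the operator norm is bounded, and then runs AMP
with clipped iterates, whose order statistics are controlled by state evolution.
That algorithm needs to know the denoisers, and its analysis does not imply
Theorem~\ref{thm:main}.
The same authors treat spiked models in \cite{IS26}, and \cite{HHMRS26} treat
belief propagation on sparse graphs.

Our proof has no spectral cleaning and no order statistics, but two of its steps
have precursors in these works.
Fact~\ref{fact:trunc} is a polynomial substitute for the clipping in \cite{IS25}.
Splitting the error between clean and corrupted \emph{rows} appears in
\cite{IS26}, for bounded denoisers.
Our observation is that inside the SDP the local statistics can take the place of
boundedness, and that the split then makes any control of $\|\hX\|_{\op}$
unnecessary.

\paragraph{Robust statistics and tree expansions.}
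Boolean variables that select the clean data, and the use of high moments to limit
the contribution of a small set, come from sum-of-squares robust statistics
\cite{HL18,KSS18}.
Lemma~\ref{lem:moments} is the usual count from Wigner's moment method.
Versions of it for tree polynomials appear in \cite{BLM15,IS24,JP25}, and we
include the proof.

\subsection{Discussion and open problems}

Raising the degree by a factor $O(1/\gamma)$ improves $O(\sqrt\eps)$ to
$O(\eps^{1-\gamma})$ for any fixed $\gamma>0$ (Theorem~\ref{thm:formal}).
We do not know whether a fixed degree achieves the rate of \cite{IS25}.
As in \cite{IS24}, the hidden constants grow rapidly with $k$ and $t$.
Ivkov and Schramm also derive corollaries for Lipschitz denoisers by polynomial
approximation.
That step is separate from their main theorem, and we do not revisit it.

\paragraph{Organization.}
Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:prelims} sets
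up tree polynomials and pseudoexpectations.
Section~\ref{sec:robust} contains the algorithm and its analysis, except for the
moment count, which is in Appendix~\ref{app:conc}.

\section{Proof overview}\label{sec:overview}

\paragraph{Non-robust simulation.}
The output of AMP is a polynomial $P(X)$.
The quantity $\|v-P(X)\|^2$ is a local statistic, and it vanishes under the prior.
So the SDP must make it small, which forces $v\approx P(X)$.

\paragraph{Robust simulation.}
The same argument now gives $v\approx P(\hX)$, and it remains to compare $P(\hX)$
with $P(X)$.
Pretend that $\hX$ is an actual matrix.
It agrees with $X$ outside a set of $2\eps n$ bad rows.
We run the computation of $P$ on both matrices and compare each intermediate
vector $u$ with its counterpart $\hat u$.
The power sums $\frac1n\sum_i\hat u_i^{\ell}$ are local statistics, so $\hat u$
has bounded high moments, just as $u$ does.

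Consider a matrix multiplication.
On the good rows, $\hX\hat u-Xu$ equals $X(\hat u-u)$, and only the norm of the
\emph{true} matrix matters.
On the bad rows we do not look for cancellation.
The vectors $\hX\hat u$ and $Xu$ are themselves intermediate vectors, so they have
bounded high moments, and therefore little mass on any small set.

An entrywise product multiplies the current error by a vector with bounded high
moments.
Such a vector behaves like a bounded one, up to a small additive term.
Both uses of the moments reduce to the inequality $z^2\le1+z^{2p}$, which has a
sum-of-squares proof.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

Inner products are normalized: $\ip{a,b}=\frac1n\sum_ia_ib_i$ and
$\|a\|^2=\ip{a,a}$.
This affects neither operator norms nor the statement of Theorem~\ref{thm:main}.
We write $a\circ b$ and $a^{\circ p}$ for entrywise products and powers, and
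$J=\frac1n\one\,\one^{\top}$ for the averaging matrix, which has $\|J\|_{\op}=1$.
Throughout,
\[
m=(2k)^t,\qquad p>m\text{ is a fixed integer},\qquad d=4pm .
\]
Theorem~\ref{thm:main} is the case $p=2m$.
Constants in $O(\cdot)$ may depend on $K$, $p$, and the AMP algorithm.
They never depend on $n$, $\eps$, $Y$, or the slack $\tau$ introduced below.

\subsection{Tree polynomials}

\begin{definition}[Lumber]
A \emph{lumber} is a vector-valued polynomial $T(Z)$ in a symmetric matrix $Z$,
built from $\one$ by finitely many operations of three types:
\[
\text{rerooting: }T'\mapsto ZT',\qquad
\text{grafting: }(T_1,T_2)\mapsto T_1\circ T_2,\qquad
\text{averaging: }T'\mapsto JT' .
\]
\end{definition}

Each lumber $T$ has an acyclic graph $(V,E)$, with $\deg T$ edges, a root $r$, and
some number $c$ of components, such that
\begin{equation}\label{eq:graph}
T(Z)_i=n^{1-c}\sum_{\substack{\phi:V\to[n]\\ \phi(r)=i}}\ \prod_{uw\in E}Z_{\phi(u)\phi(w)} .
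\end{equation}
Indeed, $\one$ is a single vertex, rerooting adds a new root adjacent to the old
one, grafting identifies two roots, and averaging adds a new isolated root.
Deleting an isolated non-root vertex does not change \eqref{eq:graph}.
So there are $O(1)$ distinct lumber of degree at most $d$, and $\one$ is the only
one of degree $0$.

\begin{lemma}[AMP is a combination of lumber]\label{lem:expand}
The iterate $x^t$ is a linear combination of lumber in $X$ of degree at most $m$,
with coefficients independent of $n$.
Hence $\vamp(X)=P(X)$, where $P=\sum_{\deg T\le m}c_T\,T$ and $c_T=O(1)$.
\end{lemma}

\begin{proof}
The span of the lumber is closed under the three operations.
An AMP step uses only these and linear combinations, because
$b_{s,j}f^{j-1}=(J\,\partial_jf^s)\circ f^{j-1}$.
If $x^0,\dots,x^s$ have degree at most $D=(2k)^s$, then $x^{s+1}$ has degree at
most $\max\{1+kD,\,(k-1)D+kD\}\le2kD$.
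\end{proof}

\subsection{Basic sum-of-squares facts}

A \emph{degree-$d$ pseudoexpectation} is a linear functional $\pE$ on polynomials
of degree at most $d$, with $\pE\,1=1$ and $\pE\,g^2\ge0$ whenever
$\deg g\le d/2$.
It \emph{satisfies} the equation $h=0$ if $\pE\,hg=0$ whenever $\deg(hg)\le d$.
Finding one subject to such equations and to linear inequalities is an SDP.
As in \cite{IS24}, we ignore numerical precision and treat SDPs as solvable in time
polynomial in their size.

For a vector $a$ of polynomials of degree at most $d/2$, define
\[
\pn{a}=\bigl(\pE\,\|a\|^2\bigr)^{1/2}.
\]
Its square is a positive semidefinite quadratic form in $a$, so $\pn{\cdot}$ obeys
the triangle inequality.

\begin{fact}\label{fact:op}
For every matrix $A\in\R^{n\times n}$, we have $\pn{Aa}\le\|A\|_{\op}\pn{a}$.
\end{fact}

\begin{proof}
Write $\|A\|_{\op}^2I-A^\top A=B^\top B$.
Then $\|A\|_{\op}^2\pn{a}^2-\pn{Aa}^2=\pn{Ba}^2\ge0$.
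\end{proof}

\begin{fact}[Truncation]\label{fact:trunc}
Let $\eps>0$ and $\lambda=\eps^{-1/p}$.
If $p\deg a+\deg b\le d/2$, then
\[
\pn{a\circ b}^2\le\lambda\bigl(\pn{b}^2+\eps\,\pn{a^{\circ p}\circ b}^2\bigr).
\]
\end{fact}

\begin{proof}
The univariate polynomial $1+z^{2p}-z^2$ is non-negative, so it is a sum of squares
of polynomials of degree at most $p$.
Substitute $z=a_i/\sqrt\lambda$ and multiply by $\lambda b_i^2$.
This shows that $\lambda b_i^2+\lambda\eps\,a_i^{2p}b_i^2-a_i^2b_i^2$ is a sum of
squares.
Apply $\pE$ and average over $i$.
\end{proof}

\section{Robust AMP recovery from local statistics alone}\label{sec:robust}

We prove the following more precise form of Theorem~\ref{thm:main}.

\begin{theorem}[Robust simulation of AMP]\label{thm:formal}
Let $0<\tau\le\frac12$.
With probability $1-O(1/(n\tau^2))$ over $X$, for every $\eps\in[0,1]$ and every
$\eps$-principal minor corruption $Y$ of $X$, Algorithm~\ref{alg:main} with slack
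$\tau$ returns a vector $\vsdp$ with
\[
\|\vsdp-\vamp(X)\|^2\le O\bigl(\eps^{1-m/p}+\tau\bigr)\cdot\|\vamp(X)\|^2 .
\]
The non-robust program on input $X$ gives the same bound with $\eps=0$.
\end{theorem}

\subsection{Description of the algorithm}\label{sec:alg}

Let $\calQ$ consist of the following $O(1)$ statistics $q(Z,v)$, where $T$ ranges
over lumber:
\[
\ip{T(Z),\one}\quad(\deg T\le d),\qquad\quad
\ip{T(Z),v}\quad(\deg T<d),\qquad\quad
\ip{v,v}.
\]
The algorithm is given their prior means $\mu_q=\E\,q(X,\vamp(X))$.
The variables of the program are a symmetric matrix $\hX$ and vectors
$W,v\in\R^n$.
We look for a degree-$d$ pseudoexpectation satisfying
\begin{align*}
\Crob:&\qquad W_i^2=W_i\ \text{ and }\ W_i(\hX_{ij}-Y_{ij})=0\ \text{ for all }i,j,
\qquad \sum_i\pE(1-W_i)\le\eps n;\\
\Cloc:&\qquad \bigl|\pE\,q(\hX,v)-\mu_q\bigr|\le\tau\ \text{ for all }q\in\calQ .
\end{align*}
This is an SDP of size $n^{O(d)}$.
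In the \emph{non-robust program}, we replace $\hX$ by the input $X$, drop $W$ and
$\Crob$, and ask only for a degree-$2$ pseudoexpectation in $v$.

\begin{remark}
The analysis applies to every feasible point, and hence to any stronger program.
One such program is that of \cite[Section 4.1]{IS24}, at degree $d$ and slack
$\tau$.
Another constrains every invariant polynomial of this degree to within $R$ standard
deviations of its mean, which implies $\Cloc$ with $\tau=O(R/\sqrt n)$ by
Lemma~\ref{lem:reasonable}.
\end{remark}

\paragraph{Feasibility.}
We need only two properties of the clean matrix.

\begin{definition}[Reasonable sample]
We call $X$ \emph{reasonable} if $|q(X,\vamp(X))-\mu_q|\le\tau$ for all
$q\in\calQ$, and $\|X\|_{\op}\le C_0K$ for a suitable absolute constant $C_0$.
\end{definition}

\begin{lemma}\label{lem:reasonable}
For each $q\in\calQ$, the random variable $q(X,\vamp(X))$ has mean $O(1)$ and
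variance $O(1/n)$.
Moreover, $X$ is reasonable with probability $1-O(1/(n\tau^2))$.
\end{lemma}

The proof is in Appendix~\ref{app:conc}.
If $X$ is reasonable and $S$ is the corrupted set, then evaluation at $\hX=X$,
$W_i=\mathbf 1[i\notin S]$, $v=\vamp(X)$ is a feasible pseudoexpectation.
Likewise, evaluation at $v=\vamp(X)$ is feasible for the non-robust program.

\paragraph{The algorithm.}
We round by taking the mean.

\begin{algorithm}\label{alg:main}
Given $Y$, $\eps$, $\tau$, and $(\mu_q)_{q\in\calQ}$, find a degree-$d$
pseudoexpectation $\pE$ satisfying $\Crob$ and $\Cloc$.
Return $\vsdp=\pE\,v$.
\end{algorithm}

Its guarantee comes from the next lemma, which is proved in
Section~\ref{sec:close}.

\begin{lemma}[Feasible points are close to the AMP output]\label{lem:close}
If $X$ is reasonable, then every feasible $\pE$ has
$\pn{v-\vamp(X)}^2=O(\eps^{1-m/p}+\tau)$.
For the non-robust program, the bound is $O(\tau)$.
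\end{lemma}

\subsection{Analysis of the rounding, given closeness to the AMP output}

\begin{proof}[Proof of Theorems~\ref{thm:formal} and~\ref{thm:main}]
By Lemma~\ref{lem:reasonable} we may assume that $X$ is reasonable.
Then the program is feasible, and $\|\vamp\|^2\ge1-\tau\ge\frac12$.
Since $(\pE\,g)^2\le\pE\,g^2$ for linear $g$, we have
$\|\vsdp-\vamp\|\le\pn{v-\vamp}$.
Theorem~\ref{thm:formal} now follows from Lemma~\ref{lem:close}.

For Theorem~\ref{thm:main}, take $p=2m$ and
$\tau=\min\{\frac12,\eta^{1/2}n^{-1/4}\}$.
Then $d=8m^2$, $n\tau^2\to\infty$, and $\tau=o(\eta)$.
So for large $n$ we have $\|\vsdp-\vamp\|^2\le\delta\|\vamp\|^2$ with
$\delta=O(\sqrt\eps)+\eta$.
The squared distance from $\vamp$ to the span of $\vsdp$ is therefore at most
$\delta\|\vamp\|^2$, which gives
$\ip{\vsdp,\vamp}^2\ge(1-\delta)\|\vsdp\|^2\|\vamp\|^2$.
\end{proof}

\subsection{Closeness of the SDP solution to the AMP output}\label{sec:close}

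Fix a reasonable $X$ and a feasible $\pE$.
The entries of $X$ are constants as far as $\pE$ is concerned.
For a lumber $T$, let $\Delta_T=T(\hX)-T(X)$.

\begin{lemma}[Lumber is stable]\label{lem:stable}
Let $\eps\in(0,1]$ and $\lambda=\eps^{-1/p}\ge1$.
Every lumber $T$ of degree at most $m$ satisfies
$\pn{\Delta_T}^2=O(\eps\lambda^{\deg T})$.
\end{lemma}

\begin{proof}
We first record what the local statistics give us.
If $A$ and $B$ are lumber of degree at most $pm$, then $A^{\circ4}$ and
$B^{\circ4}$ are lumber of degree at most $d$.
Since $y^4+z^4-2y^2z^2$ is a square,
\begin{equation}\label{eq:bounded}
2\,\pn{A(X)\circ B(\hX)}^2\le\ip{A(X)^{\circ4},\one}+\pE\,\ip{B(\hX)^{\circ4},\one}=O(1),
\end{equation}
where each of the two terms is within $\tau$ of a prior mean $\mu_q=O(1)$.

Now we induct on the construction of $T$, starting from $\Delta_{\one}=0$.
Every vector below has degree at most $pm+1\le d/2$.

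\medskip\noindent\emph{Averaging: $T=JT'$.}
Here $\deg T=\deg T'$, and $\pn{\Delta_T}\le\pn{\Delta_{T'}}$ by
Fact~\ref{fact:op}.

\medskip\noindent\emph{Grafting: $T=T_1\circ T_2$.}
We may assume that neither factor is $\one$, so both have degree less than
$\deg T$.
Write
\[
\Delta_T=T_1(\hX)\circ\Delta_{T_2}+T_2(X)\circ\Delta_{T_1}.
\]
Each term has the form $a\circ b$, where $\pn{b}^2=O(\eps\lambda^{\deg T-1})$ by
induction.
Also $\pn{a^{\circ p}\circ b}=O(1)$, because $a^{\circ p}\circ b$ is a difference
of two vectors covered by \eqref{eq:bounded}.
Fact~\ref{fact:trunc} gives $\pn{a\circ b}^2=O(\eps\lambda^{\deg T})$, and the
triangle inequality finishes this case.

\medskip\noindent\emph{Rerooting: $T(Z)=ZT'(Z)$.}
Let $S$ be the corrupted set.
Mark the good rows by $M_i=W_i\cdot\mathbf 1[i\notin S]$ and the bad rows by
$N_i=1-M_i$.
Since $\pE$ satisfies $M_i^2=M_i$, every vector $a$ of degree at most $pm$ has
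\begin{equation}\label{eq:split}
\pn{a}^2=\pn{M\circ a}^2+\pn{N\circ a}^2 .
\end{equation}
We bound the two terms for $a=\Delta_T$.

For the good rows, write $\Delta_T=X\Delta_{T'}+(\hX-X)T'(\hX)$.
Row $i$ of $Y$ equals row $i$ of $X$ when $i\notin S$, so $\pE$ satisfies
$M_i(\hX_{ij}-X_{ij})=0$ for all $i,j$.
Hence $\pn{M\circ((\hX-X)T'(\hX))}=0$.
By \eqref{eq:split}, Fact~\ref{fact:op}, and induction,
\[
\pn{M\circ\Delta_T}^2=\pn{M\circ(X\Delta_{T'})}^2
\le\|X\|_{\op}^2\,\pn{\Delta_{T'}}^2=O(\eps\lambda^{\deg T-1}).
\]

For the bad rows, $N_i^2$ is $1$ if $i\in S$ and $(1-W_i)^2$ otherwise.
As $\pE(1-W_i)=\pE(1-W_i)^2\ge0$ for all $i$, we get
$\pn{N}^2\le\frac1n|S|+\frac1n\sum_i\pE(1-W_i)\le2\eps$.
The binomial theorem and \eqref{eq:bounded} give $\pn{\Delta_T^{\circ p}}=O(1)$.
So by Fact~\ref{fact:trunc} and \eqref{eq:split},
\[
\pn{N\circ\Delta_T}^2\le\lambda\bigl(2\eps+\eps\,\pn{\Delta_T^{\circ p}}^2\bigr)=O(\eps\lambda).
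\]
Since $\deg T\ge1$, both terms are $O(\eps\lambda^{\deg T})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Let $P=\sum_Tc_TT$ be as in Lemma~\ref{lem:expand}.
The polynomial
\[
\|v-P(Z)\|^2=\ip{v,v}-2\sum_Tc_T\ip{T(Z),v}+\sum_{T,T'}c_Tc_{T'}\ip{T(Z)\circ T'(Z),\one}
\]
is a combination of members of $\calQ$ with coefficients $O(1)$.
Its prior mean is zero, because $\vamp(X)=P(X)$.
So $\Cloc$ gives $\pn{v-P(\hX)}^2=O(\tau)$.
In the non-robust program $\hX=X$, and we are done.
In the robust program with $\eps>0$, Lemma~\ref{lem:stable} gives
\[
\pn{v-P(X)}\le\pn{v-P(\hX)}+\sum_T|c_T|\,\pn{\Delta_T}
=O\bigl(\sqrt\tau+\sqrt{\eps\lambda^{m}}\,\bigr),
\]
and $\eps\lambda^m=\eps^{1-m/p}$.
A feasible point for $\eps=0$ is feasible for every $\eps>0$, so that case follows
by letting $\eps\to0$.
\end{proof}

\appendix

\section{Concentration of local statistics}\label{app:conc}

\begin{lemma}[Mean and variance of lumber]\label{lem:moments}
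For every fixed lumber $T$, the random variable $\ip{T(X),\one}$ has mean $O(1)$
and variance $O(1/n)$.
\end{lemma}

\begin{proof}
Let the graph of $T$ have $e$ edges and $c$ components.
By \eqref{eq:graph}, $\ip{T(X),\one}=n^{-c}\sum_{\phi}X_\phi$, where $\phi$ ranges
over all maps $V\to[n]$ and $X_\phi=\prod_{uw\in E}X_{\phi(u)\phi(w)}$.
By H\"older's inequality, $\E X_\phi=O(n^{-e/2})$ and
$\Cov(X_\phi,X_\psi)=O(n^{-e})$.
We will use that a graph with $\alpha$ edges and $\beta$ components, loops allowed,
has at most $\alpha+\beta$ vertices.

If $\E X_\phi\ne0$, then no variable occurs exactly once in $X_\phi$.
The image of the graph under $\phi$ then has at most $e/2$ distinct edges and at
most $c$ components.
So there are $O(n^{e/2+c})$ such maps, and the mean is
$O(n^{-c}\cdot n^{e/2+c}\cdot n^{-e/2})=O(1)$.

If $\Cov(X_\phi,X_\psi)\ne0$, then no variable occurs exactly once in
$X_\phi X_\psi$, and the two monomials share a variable.
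The union of the two images then has at most $e$ distinct edges and at most $2c-1$
components.
So there are $O(n^{e+2c-1})$ such pairs, and the variance is
$O(n^{-2c}\cdot n^{e+2c-1}\cdot n^{-e})=O(1/n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reasonable}]
By Lemma~\ref{lem:expand} and the identity $\ip{a,b}=\ip{a\circ b,\one}$, each
$q(X,\vamp(X))$ is a combination of $O(1)$ terms $\ip{T(X),\one}$ with coefficients
$O(1)$.
Lemma~\ref{lem:moments} bounds its mean and variance.
By Chebyshev's inequality and a union bound, all of the statistics are within
$\tau$ of their means with probability $1-O(1/(n\tau^2))$.

For the operator norm we use \cite[Corollary 4.4.8]{Ver18}: a symmetric $n\times n$
matrix whose entries on and above the diagonal are independent, centered, and
$K$-subgaussian has norm at most $CK(\sqrt n+u)$ with probability at least
$1-4e^{-u^2}$, for an absolute constant $C$.
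Apply this to $\sqrt n\,X$ with $u=\sqrt n$.
\end{proof}

\begin{remark}[The normalization]\label{rem:norm}
We check that the convention $\sigma=\Omega(1)$ loses no generality.
Let $U^0=1$, and let $(U^1,\dots,U^t)$ be the centered Gaussian vector defined
recursively by $\E\,U^iU^j=\E\,f^{i-1}(U)f^{j-1}(U)$.
State evolution for polynomial denoisers \cite{BLM15,JP25}, which \cite{IS24}
invoke for the same purpose, says that $\|x^t\|^2\to\E(U^t)^2$ in probability.
Since $\Var\|x^t\|^2\to0$ by Lemma~\ref{lem:moments}, we get
$\sigma^2\to\E(U^t)^2$.
So $\sigma=\Omega(1)$ unless $U^t=0$.

If $U^t=0$, then $x^t$ is identically zero and cannot be normalized at all.
To see this, call $\ell\in\R^s$ \emph{null} if $\sum_{j=1}^s\ell_jU^j=0$ almost
surely, and put $g_\ell=\sum_{j=1}^s\ell_jf^{j-1}$, with the argument $x^0$ fixed
to $1$.
We claim that every null $\ell$ has $g_\ell(x)=0$ and $\sum_j\ell_jx^j=0$.
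We use induction on $s$, the case $s=0$ being trivial.
As $\E\,g_\ell(U)^2=0$, the polynomial $g_\ell$ vanishes on the subspace $L$
supporting $(U^1,\dots,U^{s-1})$.
Its gradient at each point of $L$ therefore lies in $L^\perp$, the space of null
vectors in $\R^{s-1}$.
By induction, $(x^1_i,\dots,x^{s-1}_i)\in L$ for every $i$.
Hence $g_\ell(x)=0$, and the average $\beta$ of $\nabla g_\ell$ over these $n$
points is null.
By induction again, $\sum_j\ell_jx^j=Xg_\ell(x)-g_\beta(x)=0$.
\end{remark}

\end{document}
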